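\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\czz}{c_{\mathrm{ZZ}}}

\begin{document}

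\title{Optimal Speed Up Zig-Zag and the Varentropy Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Speed Up Zig-Zag (SUZZ) process gives the Zig-Zag sampler a position dependent speed, and can be exponentially ergodic on heavy tailed targets. We determine how much computation a speed function can save in high dimensions. First, we prove that, up to a logarithmic correction, the number of events per effective sample is at least the variance of the log-density. This holds for general targets, for every speed function, and also for the Bouncy Particle, Coordinate and Forward Event-Chain samplers. For a $d$-dimensional Student target with $\nu$ degrees of freedom the bound is of order $d+d^2/\nu+d^2/\nu^2$. Second, we show that SUZZ achieves this order on all well-conditioned convex measures of tail index $\nu$, with no symmetry assumption. Third, for spherically symmetric heavy tailed targets we compute the limiting efficiency of SUZZ and identify the optimal speed function. It is given by a Stein kernel, it grows like $|x|\log|x|$ on Student targets, and it brings the cost within a factor $4/\pi$ of the lower bound.

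\noindent \textbf{MSC2020 subject classifications:} Primary 60J25; Secondary 65C05, 60E15.
\end{abstract}

\maketitle

\section{Introduction}

Piecewise deterministic Markov processes (PDMPs) such as the Zig-Zag process \cite{BFR} and the Bouncy Particle Sampler \cite{BVD} are now standard non-reversible tools for MCMC. They travel along straight lines and change direction at random events. As their speed does not grow with the position, they converge slowly when the target $\pi\propto e^{-U}$ has heavy tails. Vasdekis and Roberts \cite{VR} removed this obstruction by moving the Zig-Zag particle at a speed $s(x)$ that depends on its position. The resulting Speed Up Zig-Zag (SUZZ) process can be exponentially ergodic on heavy tailed targets. Bertazzi and Vasdekis \cite{BV} identified it as a time change and applied the same device to other samplers.

A rate of convergence in an accelerated clock says little about computation: doubling $s$ doubles the rate and leaves the algorithm unchanged. For this reason Section 4 of \cite{VR} measures performance by the effective sample size per switch of direction, and asks which speed function is best. The criterion is computed there in dimension one, following \cite{BD}, and its optimisation turns out to be ill-posed. Higher dimensions are left open.

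In this article we address the question in high dimensions, using the same criterion at a finite budget of events. The answer is governed by the \emph{varentropy} $\Var_\pi(U)$.
\begin{enumerate}[(1)]
\item No speed function brings the cost of an effective sample below $\Var_\pi(U)$, up to a logarithmic correction. This applies to all the usual straight-line samplers, and no regularity of $s$ uniform in the dimension is assumed. On a Student target with fixed degrees of freedom, all of them need order $d^2$ events.
\item SUZZ meets this barrier up to a universal constant on every Student target. The same upper bound, multiplied by a condition number, holds on a large non-symmetric class of heavy tailed targets.
\item On spherically symmetric heavy tailed targets the best radial speed function is explicit, both for a given radial observable and for the worst observable. Its cost is asymptotically $4/\pi\approx1.27$ times the barrier. Thus no other speed function, radial or not, and no other sampler in the class can gain more than this factor.
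\end{enumerate}

The idea that the energy of a Metropolis chain performs a random walk, so that its variance bounds the autocorrelation time from below, is classical; see Caracciolo, Pelissetto and Sokal \cite{CPS}. Kamatani \cite{Ka} found the resulting rate $d^2$ for Random Walk Metropolis on heavy tailed targets. For PDMPs, Bierkens, Kamatani and Roberts \cite{BKR} computed scaling limits of the log-density on Gaussian targets at constant speed, and Chevallier \cite{Ch} obtained an $\Omega(\sqrt d)$ complexity bound for a class of PDMP samplers. The new difficulty here is that a speed function replaces the energy seen by the events with $U-\log s$, which can be made flat on as large a set as one likes. Upper bounds for constant speed come from hypocoercivity \cite{ADNR,LW}. For heavy tails, mixing times polynomial in $d$ have recently been proved for a tempered Bouncy Particle Sampler \cite{MN}, for stereographic samplers \cite{MFY} and for samplers based on a diffeomorphism \cite{BM}. These concern other algorithms and other units of cost. We do not know of earlier matching upper and lower bounds for a PDMP sampler on heavy tailed targets in high dimensions.

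The article is arranged in the following way. In Section \ref{sec:def} we define the samplers and their cost. In Section \ref{sec:cost}, Theorem \ref{thm:lower} gives the lower bound, Theorems \ref{thm:upper} and \ref{thm:convex} give upper bounds for SUZZ, and Corollary \ref{cor:student} shows that they match on Student targets. In Section \ref{sec:choice}, Theorem \ref{thm:limit} computes the limiting efficiency of a speed function and Theorem \ref{thm:opt} optimises it. Section \ref{sec:ex} works out some examples and states what remains open. All theorems are proved in the Appendices.

\section{The Speed Up Zig-Zag Process and its Cost}\label{sec:def}

\subsection{Definition of the samplers}
Throughout, $d\ge2$, the target $\pi(dx)=e^{-U(x)}dx$ is a probability measure with $U\in C^2$, and $\pi$ also denotes its density. The speed function $s\in C^2$ is strictly positive. We set
\begin{equation*}
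r=s\pi,\qquad A=s\nabla U-\nabla s=-\frac{\nabla r}{\pi}.
\end{equation*}
Velocities have a law $\varpi$ on $\R^d\setminus\{0\}$, normalised so that
\begin{equation}\label{eq:vel}
\int (v\cdot a)^2\,\varpi(dv)\le|a|^2,\qquad \int|v\cdot a|\,\varpi(dv)\ge \frac{|a|}{d},\qquad a\in\R^d,
\end{equation}
and we write $\mu=\pi\otimes\varpi$. Consider a PDMP $(X_t,V_t)$ that follows $dX_t/dt=s(X_t)V_t$ between events. The velocity jumps according to a kernel $q(x,v;dv')$, whose total rate $\Lambda(x,v)$ is locally bounded in $x$ for each $v$. The process is killed at the first time $\zeta$ at which it reaches infinity or events accumulate. Its jump operator is
\begin{equation*}
\cQ w(x,v)=\int\big(w(x,v')-w(x,v)\big)\,q(x,v;dv').
\end{equation*}

\begin{definition}\label{def:sampler}
We call the process a \emph{velocity jump sampler} if $r(x)\to0$ as $|x|\to\infty$, if the mean event rate $N_0=\mu(\Lambda)$ is finite, and if for almost every $x$ and all bounded measurable $w$,
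\begin{equation}\label{eq:balance}
\int\cQ w(x,v)\,\varpi(dv)=-\int \big(v\cdot A(x)\big)\,w(x,v)\,\varpi(dv).
\end{equation}
\end{definition}

The first condition is the Speed Growth assumption of \cite{VR}, and \eqref{eq:balance} is the usual balance condition for $\mu$. For SUZZ the velocity is written $\theta$, $\varpi$ is uniform on $\{\pm1\}^d$, and $\theta$ jumps to $F_i\theta$, which has its $i$th sign reversed, at rate
\begin{equation*}
\lambda_i(x,\theta)=[\theta_iA_i(x)]^++\gamma_i(x).
\end{equation*}
The refresh rates $\gamma_i\ge0$ are locally bounded, and the process is \emph{canonical} if they vanish. Conditions \eqref{eq:vel} and \eqref{eq:balance} also hold for the Bouncy Particle Sampler, the Coordinate Sampler \cite{WR} and Forward Event-Chain samplers \cite{MDS}, with any speed function, once the velocities are scaled to have identity covariance.

\subsection{An efficiency criterion with a finite budget}
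Start the process from $\mu$ and fix a budget $n>0$. Let $T$ be an independent exponential time of rate $\alpha=N_0/n$, so that $n$ events are expected by time $T$. For $g\in L^2(\pi)$ we define the \emph{inverse efficiency} and the \emph{cost}
\begin{equation*}
J_n(g)=n\,\E\Big[\Big(\frac1{\E T}\int_0^T\big(g(X_t)-\pi(g)\big)dt\Big)^2\Big],\qquad
\cC_n=\sup_{g}\frac{J_n(g)}{\Var_\pi(g)},
\end{equation*}
the supremum being over non-constant $g$. Thus $\cC_n$ is the number of events per effective sample for the worst observable. Let $P_n(x,\cdot)$ be the law of $X_T$ when $X_0=x$ and $V_0\sim\varpi$, and let $\|P_n\|$ be its norm on the centred functions in $L^2(\pi)$.

\begin{proposition}\label{prop:basic}
A velocity jump sampler is non-explosive from $\mu$-almost every starting point and has $\mu$ as an invariant measure. Furthermore:
\begin{enumerate}[(i)]
\item $J_n^{1/2}$ is a seminorm, $J_n(g)\le 2n\Var_\pi(g)$, and
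\begin{equation}\label{eq:J}
J_n(g)=2N_0\int_0^\infty e^{-\alpha t}\Cov\big(g(X_0),g(X_t)\big)dt=2n\Cov\big(g(X_0),g(X_T)\big);
\end{equation}
\item $\cC_n/(2n)\le\|P_n\|\le(\cC_n/(2n))^{1/2}$;
\item the average of $g(X_t)$ over the fixed interval $[0,n/N_0]$ has mean square error at most $8J_n(g)/n$.
\end{enumerate}
\end{proposition}

\begin{remark}
When the covariance in \eqref{eq:J} is integrable, $J_n(g)$ tends as $n\to\infty$ to $N_0$ times the asymptotic variance, which is the criterion of \cite{VR}. By (ii) the cost also controls mixing. If $\cC_n\le n/2$, each step of $P_n$ divides the $\chi^2$ divergence from $\pi$ by at least four. If $\cC_n$ is close to $2n$, some observable has barely changed after $n$ events.
\end{remark}

\section{The Cost of Speed Up Zig-Zag}\label{sec:cost}

\subsection{A lower bound for every speed function}
We write $\sd$ for the standard deviation under $\pi$, and $\log_+=\max\{\log,0\}$.

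\begin{assumption}\label{ass:target}
$U\in L^2(\pi)$, the Fisher information $I=\pi(|\nabla U|^2)$ is finite, and so is
\begin{equation*}
\Delta_n=2+\big\|\log_+\big(4n\sqrt I\,|x|\big)\big\|_{L^2(\pi)}.
\end{equation*}
\end{assumption}

The quantity $\Delta_n$ does not depend on the sampler. In all our examples with fixed tail index it is $O(\log(nd))$.

\begin{theorem}[Varentropy Barrier]\label{thm:lower}
Let Assumption \ref{ass:target} hold. For every velocity jump sampler, with any speed function, every $n>0$, every $g\in L^2(\pi)$ and every $1$-Lipschitz $F:\R\to\R$,
\begin{equation}\label{eq:lower}
J_n(g)\ \ge\ \frac{\big(\big[\,|\Cov_\pi(g,F(U))|-\Delta_n\sd(g)\big]^+\big)^2}{1+\big(\sd(F(U))+\Delta_n\big)^2/(2n)}.
\end{equation}
In particular, let $\cV=\Var_\pi(U)$. Along any sequence of targets and budgets with $\Delta_n=o(\sqrt\cV)$, uniformly over all samplers,
\begin{equation}\label{eq:lower2}
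\cC_n\ \ge\ \frac{J_n(U)}{\cV}\ \ge\ (1-o(1))\,\frac{2n\cV}{2n+\cV}.
\end{equation}
\end{theorem}

By \eqref{eq:J}, the correlation between $U(X_0)$ and $U(X_T)$ stays close to one as long as $n\ll\cV$. For $n\gg\cV$, in the range of the theorem, an effective sample costs at least $(1-o(1))\cV$ events.

\begin{remark}
The mechanism is as follows. The balance condition forces $U-\log s$ to move like a random walk with one step of order one per event. To move $U$ faster, $\log s$ must fluctuate on the scale $\sqrt\cV$. However, $s$ cannot be very large on a set of substantial mass without raising $N_0$, and where $s$ is very small the process is frozen. The proof combines these facts in the single test function $U-\log_+(s/c)$.
\end{remark}

\subsection{Upper bounds}
In the rest of this section the sampler is SUZZ, unless stated otherwise. Let $w_i=|A_i|+2\gamma_i$, so that $N_0=\frac12\sum_i\pi(w_i)$. For a vector field $\phi$ we put $g_\phi=-\dv(r\phi)/\pi$ and
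\begin{equation}\label{eq:energy}
\cE(\phi)=\sum_i\pi\big((\alpha+w_i)\phi_i^2\big)+\sum_{i<j}\pi\Big(\frac{s^2(\partial_i\phi_j+\partial_j\phi_i)^2}{\alpha+w_i+w_j}\Big).
\end{equation}
The following bounds take the place of the explicit one-dimensional solution of the Poisson equation. They come from truncating the resolvent equation by degree in $\theta$, in the spirit of \cite{LQSY}.

\begin{proposition}[Variational Bounds]\label{prop:var}
Let $g\in L^2(\pi)$.
\begin{enumerate}[(i)]
\item For bounded, locally Lipschitz $f:\R^d\to\R$, with the convention $0/0=0$,
\begin{equation*}
J_n(g)\ge\frac{2N_0\Cov_\pi(g,f)^2}{\alpha\,\pi(f^2)+\sum_i\pi\big(s^2(\partial_if)^2/w_i\big)}.
\end{equation*}
\item If $\phi^k$ are compactly supported $H^1$ vector fields and $g_{\phi^k}\to g$ in $L^1(\pi)$, then $J_n(g)\le2N_0\liminf_k\cE(\phi^k)$.
\end{enumerate}
\end{proposition}

\begin{remark}
The constant in \eqref{eq:lower2} cannot be improved. Take $U=\sum_ix_i^k/k+\text{const}$ with $k$ even, so that $\cV=d/k$, and the canonical process with $s=1$. The field $\phi(x)=x$ has $g_\phi=k(U-\pi(U))$ and no cross terms in \eqref{eq:energy}. After a cut-off, (ii) gives
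\begin{equation*}
\frac{J_n(U)}{\cV^2}\le\pi(|x_1|^{k-1})\,\pi(|x_1|^{k+1})+O(d/n)=\frac{\Gamma(1+2/k)}{\Gamma(1+1/k)^2}+O(d/n),
\end{equation*}
and the ratio of Gamma functions tends to one as $k\to\infty$.
\end{remark}

Our general upper bound uses a local length scale $\ell$ of the target.

\begin{assumption}\label{ass:scale}
The functions $U$, $s$ and $\ell:\R^d\to(0,\infty)$ are smooth, $|\nabla\ell|\le1$, and $r$ vanishes at infinity. The ratio $\sigma=s/\ell$ satisfies $\sigma_*=\inf\sigma>0$ and $\pi(\sigma)<\infty$. For some $L\ge1$, the function $W=-\log(\ell r)$ satisfies $\|\nabla^2W\|\le L/\ell^2$ in operator norm.
\end{assumption}

\begin{theorem}[General Upper Bound]\label{thm:upper}
Let Assumption \ref{ass:scale} hold and let $\gamma_i=\delta\sigma$ with $\delta\in(0,1]$. Then $N_0\le3\sqrt L\,d\,\pi(\sigma)$ and, for all $n>0$ and $g\in L^2(\pi)$,
\begin{equation*}
J_n(g)\le\frac{22L}{\delta}\,N_0\Big(\|g\|_{-1}^2+\frac{\Var_\pi(g)}{\sigma_*}\Big),
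\end{equation*}
where $\|g\|_{-1}=\sup\{\Cov_\pi(g,f):f\in C_c^\infty,\ \pi(\ell s|\nabla f|^2)\le1\}$.
\end{theorem}

The proof rests on Bochner's identity, as in \cite{ADNR,LW} and, with weights, in \cite{MN}. We apply it to the heavy tailed analogue of a well-conditioned log-concave target.

\begin{assumption}\label{ass:convex}
We have $d\ge3$ and $\pi\propto V^{-(d+\nu)}$, where $\nu>0$ and $V:\R^d\to(0,\infty)$ is smooth and convex. The eigenvalues of $\nabla^2(V^2/2)$ lie in an interval $[m,M]$ with $m>0$, and $\kappa=M/m$.
\end{assumption}

This includes Student distributions with any scale matrix. It also includes $V(x)=N(1,x)$, for any possibly asymmetric norm $N$ on $\R^{d+1}$ whose square is smooth and strongly convex away from the origin.

\begin{theorem}[Convex Measures]\label{thm:convex}
Let Assumption \ref{ass:convex} hold. The SUZZ process with $s=V/\sqrt{(d+\nu)M}$ and $\gamma_i=1$ satisfies, for a universal constant $C$ and all $n>0$,
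\begin{equation*}
\cC_n\le C\kappa\Big(d+\frac{d^2}{\nu}+\frac{d^2}{\nu^2}\Big).
\end{equation*}
\end{theorem}

Weighted Poincar\'e inequalities for convex measures go back to \cite{BL,CGGR}, and \cite{BJM} treats the spherically symmetric case. We need the sharp order in $d$ and $\nu$ without symmetry, and prove it in Lemma \ref{lem:poincare}.

\subsection{Student targets}
For $\pi\propto(\nu+|x|^2)^{-(d+\nu)/2}$ the two bounds agree in every regime, from the Cauchy distribution and heavier to the Gaussian limit.

\begin{corollary}[Sharp Cost]\label{cor:student}
There are universal constants $C$ and $d_0$ such that the following holds for all $d\ge d_0$ and $\nu>0$. The varentropy $\cV$ of the Student target is within a factor two of $d+d^2/\nu+d^2/\nu^2$. Every velocity jump sampler, with any speed function, satisfies
\begin{equation*}
\cC_n\ge\tfrac19\min\{n,\cV\}\qquad\text{for }1\le n\le\exp\{\sqrt\cV/4\}.
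\end{equation*}
The SUZZ process of Theorem \ref{thm:convex}, with $V=(\nu+|x|^2)^{1/2}$, satisfies $\cC_n\le C\cV$ for all $n$.
\end{corollary}

\begin{remark}
In dimension one a speed function is equivalent to a transformation of the space \cite{VR}. In high dimensions the two devices differ even in the order of their cost. A Student distribution is the image of the standard Gaussian under a radial map, of the kind used in \cite{JG}, and Theorem \ref{thm:upper} with $s=\ell=1$ gives cost $O(d)$ for the Gaussian. For fixed $\nu$, every speed function costs order $d^2$.
\end{remark}

\section{Choice of Speed Function}\label{sec:choice}

Since the order of the cost cannot be improved, the choice of $s$ is decided by the constant. We compute it for the following sequences of targets.

\begin{assumption}\label{ass:radial}
Let $b>0$ and let $\psi:\R\to\R$ be smooth, with $\psi'$ and $\psi''$ bounded and $\liminf_{z\to+\infty}\psi'(z)>0$. In dimension $d$,
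\begin{equation*}
\ell(x)=\Big(\frac{b+|x|^2}{d}\Big)^{1/2},\qquad z(x)=\log\ell(x),\qquad U=d\,z+\psi(z)+\text{const}.
\end{equation*}
\end{assumption}

The Student distribution corresponds to $b=\nu$ and $\psi(z)=\nu z$. In general the law of the log-radius $z$ may be multimodal. As $d\to\infty$ it converges to the density
\begin{equation*}
p(z)\propto\exp\{-\psi(z)-\tfrac b2e^{-2z}\},
\end{equation*}
and $\Var_\pi(U)/d^2$ converges to the variance of $p$. A \emph{profile} is a smooth function $\sigma:\R\to(0,\infty)$ such that $(\log\sigma)'$ and $(\log\sigma)''$ are bounded and $\bar\sigma=\int\sigma p<\infty$. It defines the speed function $s=\ell\,\sigma(z)$. The original Zig-Zag has profile $e^{-z}$.

Let $c_1$ and $c_3$ be the first and third absolute moments of a standard normal variable, and put
\begin{equation*}
\czz=c_1c_3=4/\pi=1.273\ldots
\end{equation*}

\subsection{The efficiency of a given speed function}
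Fix $G\in L^2(p)$ with $\int Gp=0$, and consider the observable $g=G(z)$. Define
\begin{equation*}
K(z)=\int_z^\infty G(y)p(y)\,dy,\qquad J[\sigma]=\czz\int_\R\sigma p\,dz\int_\R\frac{K^2}{\sigma p}\,dz\ \in[0,\infty].
\end{equation*}

\begin{theorem}[Limiting Efficiency]\label{thm:limit}
Let Assumption \ref{ass:radial} hold and consider SUZZ with profile $\sigma$.
\begin{enumerate}[(i)]
\item For the canonical process and every $B>0$, $\limsup_{d\to\infty}d^{-2}J_{Bd^2}(g)\le J[\sigma]$.
\item For any refresh rates, $\lim_{B\to\infty}\liminf_{d\to\infty}\inf_{n\ge Bd^2}d^{-2}J_n(g)\ge J[\sigma]$.
\end{enumerate}
\end{theorem}

Hence the inverse efficiency of canonical SUZZ is asymptotically $d^2J[\sigma]$ when the budget is a large multiple of $d^2$.

\subsection{The optimal speed function}
Let $\bar z$ be the mean of $p$. The \emph{Stein kernel} of $p$ is
\begin{equation*}
\tau(z)=\frac1{p(z)}\int_z^\infty(y-\bar z)\,p(y)\,dy,
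\end{equation*}
and $\int\tau p$ is the variance of $p$. We call budgets $n=n(d)$ \emph{moderate} if $n/d^2\to\infty$ and $\log n=o(d)$.

\begin{theorem}[Optimal Speed Function]\label{thm:opt}
Let Assumption \ref{ass:radial} hold.
\begin{enumerate}[(i)]
\item \emph{A given observable.} We have $\inf_\sigma J[\sigma]=\czz(\int|K|)^2$, and the infimum is approached by regularisations of $\sigma=|K|/p$. For every sequence of velocity jump samplers and all moderate budgets,
\begin{equation*}
\liminf_{d\to\infty}d^{-2}J_n(g)\ge\Big(\int|K|\Big)^2.
\end{equation*}
\item \emph{The worst observable.} SUZZ with profile $\sigma_\delta=\tau+\delta(1+z^2)$ and refresh rates $\gamma_i=\delta\sigma_\delta(z)$ satisfies
\begin{equation*}
\limsup_{\delta\to0}\ \limsup_{d\to\infty}\ \sup_{n>0}\ \frac{\cC_n}{\Var_\pi(U)}\le\czz.
\end{equation*}
For every sequence of velocity jump samplers and all moderate budgets, $\liminf_{d}\cC_n/\Var_\pi(U)\ge1$.
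\item \emph{Uniqueness.} SUZZ with any profile $\sigma$ and any refresh rates satisfies, for moderate budgets,
\begin{equation*}
\liminf_{d\to\infty}\frac{\cC_n}{\Var_\pi(U)}\ge\czz\,\frac{\int\sigma p\int\tau^2p/\sigma}{(\int\tau p)^2}.
\end{equation*}
The right-hand side exceeds $\czz$ unless $\sigma$ is proportional to $\tau$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (ii) the cost $\cC_n$ involves all of $L^2(\pi)$, not only radial functions. The one-dimensional problems to which the theorem reduces are known from the design of reversible diffusions. The optimum $|K|/p$ appears in \cite{CLSV}, and the optimality of the Stein kernel in \cite{CTZ}. What we add is the reduction itself, and the comparison with all other speed functions and samplers.
\end{remark}

\section{Examples}\label{sec:ex}

Take the Student target with $\nu$ degrees of freedom. Under $p$, the variable $e^{-2z}$ has the Gamma distribution with shape and rate $\nu/2$. Theorem \ref{thm:opt} prescribes the following growth of $s$ as $|x|\to\infty$.
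\begin{itemize}
\item For a tail probability of $|X|$, the ratio $|K|/p$ tends to a constant, so $s\asymp|x|$.
\item For the worst observable, $\tau(z)\sim z/\nu$, so $s\asymp|x|\log|x|$. The deterministic dynamics only just fail to explode.
\item For a moment $\E|X|^a$ with $0<a<\nu/2$, we get $s\asymp|x|^{1+a}$. Here explosive dynamics, as advocated in \cite{VR}, are optimal.
\end{itemize}

For $\E|X|^2$ with $\nu>4$, we have $G=e^{2z}-\nu/(\nu-2)$ and $K=e^{2z}p/(\nu-2)$. The optimal speed function is therefore exactly $(\nu+|x|^2)^{3/2}$. For $s=(\nu+|x|^2)^{(1+k)/2}$ with $4-\nu<k<\nu$,
\begin{equation*}
\frac{J[e^{kz}]}{\inf_\sigma J[\sigma]}=\frac{\Gamma\big(\frac{\nu-k}2\big)\Gamma\big(\frac{\nu-4+k}2\big)}{\Gamma\big(\frac{\nu-2}2\big)^2},
\end{equation*}
and the ratio is infinite for $k\le4-\nu$. Some values are listed in Table \ref{tab}.

\begin{table}[h]
\begin{tabular}{l c c c c c}
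 & Original Zig-Zag & $k=0$ & $k=1$ & $k=2$ & $k=3$\\ \hline
$\nu=5$ & $\infty$ & $3$ & $1.27$ & $\mathbf 1$ & $1.27$\\
$\nu=6$ & $5.89$ & $2$ & $1.18$ & $\mathbf 1$ & $1.18$\\
$\nu=8$ & $2.58$ & $1.5$ & $1.10$ & $\mathbf 1$ & $1.10$
\end{tabular}
\medskip
\caption{{\it Limiting inverse efficiency for estimating $\E|X|^2$ under a Student target, relative to the optimal profile. The original Zig-Zag is the case $k=-1$.}}\label{tab}
\end{table}

We close with the limits of these results. Cost is counted in events, as in \cite{VR}, and the work of simulating one event depends on the sampler and the implementation. The lower bound does not cover curved trajectories, or the position dependent velocity laws of \cite{MN}. Our upper bounds on $\cC_n$ use positive refresh rates, although these are arbitrarily small in Theorem \ref{thm:opt}. Finally, when non-radial speed functions are allowed we show only that the optimal constant lies in $[1,\czz]$.

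\begin{thebibliography}{99}
\bibitem{ADNR} C. Andrieu, A. Durmus, N. N\"usken and J. Roussel. Hypocoercivity of piecewise deterministic Markov process-Monte Carlo. \emph{Ann. Appl. Probab.} 31, 2021.
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{BV} A. Bertazzi and G. Vasdekis. Sampling with time-changed Markov processes. arXiv:2501.15155.
\bibitem{BD} J. Bierkens and A. Duncan. Limit theorems for the Zig-Zag process. \emph{Adv. Appl. Probab.} 49, 2017.
\bibitem{BFR} J. Bierkens, P. Fearnhead and G. O. Roberts. The Zig-Zag process and super-efficient sampling for Bayesian analysis of big data. \emph{Ann. Statist.} 47, 2019.
\bibitem{BKR} J. Bierkens, K. Kamatani and G. O. Roberts. High-dimensional scaling limits of piecewise deterministic sampling algorithms. \emph{Ann. Appl. Probab.} 32, 2022.
\bibitem{BL} S. G. Bobkov and M. Ledoux. Weighted Poincar\'e-type inequalities for Cauchy and other convex measures. \emph{Ann. Probab.} 37, 2009.
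\bibitem{BJM} M. Bonnefont, A. Joulin and Y. Ma. Spectral gap for spherically symmetric log-concave probability measures, and beyond. \emph{J. Funct. Anal.} 270, 2016.
\bibitem{BVD} A. Bouchard-C\^ot\'e, S. J. Vollmer and A. Doucet. The bouncy particle sampler: a nonreversible rejection-free Markov chain Monte Carlo method. \emph{J. Amer. Statist. Assoc.} 113, 2018.
\bibitem{BM} M. Bre\v{s}ar and A. Mijatovi\'c. Diffeomorphic Markov chain Monte Carlo: fast mixing for heavy-tailed distributions. arXiv:2608.04284.
\bibitem{CPS} S. Caracciolo, A. Pelissetto and A. D. Sokal. A general limitation on Monte Carlo algorithms of the Metropolis type. \emph{Phys. Rev. Lett.} 72, 1994.
\bibitem{CGGR} P. Cattiaux, N. Gozlan, A. Guillin and C. Roberto. Functional inequalities for heavy tailed distributions and application to isoperimetry. \emph{Electron. J. Probab.} 15, 2010.
\bibitem{CLSV} M. Chak, T. Leli\`evre, G. Stoltz and U. Vaes. Optimal importance sampling for overdamped Langevin dynamics. arXiv:2307.11744.
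\bibitem{Ch} A. Chevallier. Establishing an $\Omega(\sqrt d)$ complexity lower bound for PDMP samplers and how to break it: a sub-$\sqrt d$ algorithm for Gaussian-tailed targets. arXiv:2606.19909.
\bibitem{CTZ} T. Cui, X. Tong and O. Zahm. Optimal Riemannian metric for Poincar\'e inequalities and how to ideally precondition Langevin dynamics. arXiv:2404.02554.
\bibitem{FMW} M. Fradelizi, M. Madiman and L. Wang. Optimal concentration of information content for log-concave densities. In \emph{High Dimensional Probability VII}. Birkh\"auser, 2016.
\bibitem{JG} L. T. Johnson and C. J. Geyer. Variable transformation to obtain geometric ergodicity in the random-walk Metropolis algorithm. \emph{Ann. Statist.} 40, 2012.
\bibitem{Ka} K. Kamatani. Random walk Metropolis algorithm in high dimension with non-Gaussian target distributions. \emph{Stochastic Process. Appl.} 130, 2020.
\bibitem{LQSY} C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau. Superdiffusivity of asymmetric exclusion process in dimensions one and two. \emph{Comm. Math. Phys.} 244, 2004.
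\bibitem{LW} J. Lu and L. Wang. On explicit $L^2$-convergence rate estimate for piecewise deterministic Markov processes in MCMC algorithms. \emph{Ann. Appl. Probab.} 32, 2022.
\bibitem{MDS} M. Michel, A. Durmus and S. S\'en\'ecal. Forward event-chain Monte Carlo: fast sampling by randomness control in irreversible Markov chains. \emph{J. Comput. Graph. Statist.} 29, 2020.
\bibitem{MN} A. Mijatovi\'c and V. Niraj. Hypocoercivity of tempered bouncy particle samplers for heavy-tailed targets. arXiv:2608.29657.
\bibitem{MFY} F. Milinanni, T. Farghly and J. Yang. Rapid mixing of stereographic MCMC for heavy-tailed sampling. arXiv:2610.18513.
\bibitem{Pr} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 1973.
\bibitem{Sa} A. Saumard. Weighted Poincar\'e inequalities, concentration inequalities and tail bounds related to Stein kernels in dimension one. \emph{Bernoulli} 25, 2019.
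\bibitem{VR} G. Vasdekis and G. O. Roberts. Speed Up Zig-Zag. \emph{Ann. Appl. Probab.} 33, 2023. arXiv:2103.16620.
\bibitem{WR} C. Wu and C. P. Robert. Coordinate sampler: a non-reversible Gibbs-like MCMC sampler. \emph{Stat. Comput.} 30, 2020.
\end{thebibliography}

\appendix

\section{The resolvent and proof of Proposition \ref{prop:basic}}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$. We fix cut-offs $\chi_R(x)=\chi_1(x/R)$, where $\chi_1\in C_c^\infty$ takes values in $[0,1]$ and equals one on the unit ball. For $\alpha>0$ and bounded measurable $g(x,v)$, let
\begin{equation*}
u(x,v)=\E_{x,v}\int_0^\zeta e^{-\alpha t}g(X_t,V_t)\,dt,\qquad
\Gamma(u)=\int\big(u(x,v')-u(x,v)\big)^2q(x,v;dv').
\end{equation*}
We call $u$ the resolvent of $g$. It is bounded. Working with $u$ directly avoids any question about the domain of the generator when the flow explodes.

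\begin{lemma}\label{lem:res}
We have $\pi(|A|)\le2dN_0$ and
\begin{gather}
\pi(s/|x|)\le4N_0,\label{eq:hardy}\\
\alpha\mu(u)=\mu(g),\qquad\langle g,u\rangle=\alpha\|u\|^2+\tfrac12\mu(\Gamma(u)).\label{eq:en}
\end{gather}
If $f:\R^d\to\R$ is bounded and locally Lipschitz, with $\pi(s|\nabla f|)<\infty$, then
\begin{equation}\label{eq:test}
\langle g,f\rangle=\alpha\langle u,f\rangle+\langle u,s\,v\cdot\nabla f\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Taking $w=\sgn(v\cdot A)$ in \eqref{eq:balance} gives $\mu(|v\cdot A|)\le2N_0$. By \eqref{eq:vel}, $\int|\nabla r|=\pi(|A|)\le2dN_0$. As $r$ vanishes at infinity, $r(\rho e)\le\int_\rho^\infty|\nabla r(ae)|\,da$ for each unit vector $e$. Multiplying by $\rho^{d-2}$ and integrating over $\rho$ and $e$ gives $\int r/|x|\le(d-1)^{-1}\int|\nabla r|$, which proves \eqref{eq:hardy}. It follows that
\begin{equation}\label{eq:cut}
\pi(s|\nabla\chi_R|)\to0\quad\text{as }R\to\infty.
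\end{equation}

Let $\Phi_t$ be the flow from $(x,v)$, and let $e_t=\exp\{-\int_0^t(\alpha+\Lambda(\Phi_a,v))da\}$. Conditioning on the first event gives, before the flow explodes,
\begin{equation*}
u(x,v)=e_t\,u(\Phi_t,v)+\int_0^te_a\Big(g(\Phi_a,v)+\int u(\Phi_a,v')\,q(\Phi_a,v;dv')\Big)da.
\end{equation*}
Hence $u(\cdot,v)$ is locally Lipschitz on every line of direction $v$. If $D$ denotes the derivative along $v$, then almost everywhere on each line
\begin{equation}\label{eq:res}
sDu+\cQ u=\alpha u-g,\qquad sD(u^2)+\cQ(u^2)=2u(\alpha u-g)+\Gamma(u).
\end{equation}
All these terms are $\mu$-integrable, because $N_0<\infty$. Let $w$ be $u$ or $u^2$, and let $f$ be Lipschitz with compact support. Integration by parts along lines, with $\nabla r=-A\pi$, gives
\begin{equation}\label{eq:ibp}
\langle f,sDw\rangle=-\big\langle w,\ s\,v\cdot\nabla f-(v\cdot A)f\big\rangle.
\end{equation}
If $f$ depends only on $x$, then \eqref{eq:balance} cancels the last term:
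\begin{equation*}
\langle f,sDw+\cQ w\rangle=-\langle w,s\,v\cdot\nabla f\rangle.
\end{equation*}
With $f=\chi_R$, \eqref{eq:cut} shows that both left-hand sides in \eqref{eq:res} have mean zero. This is \eqref{eq:en}. Taking $w=u$ and the test function $f\chi_R$ gives \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
For $g=1$ we have $\alpha u\le1$ and $\alpha\mu(u)=1$, so $\zeta=\infty$ almost surely under $\mu$. For bounded continuous $g$, the right-continuous function $t\mapsto\E_\mu g(X_t,V_t)$ has Laplace transform $\mu(g)/\alpha$, so it is constant. Thus $\mu$ is invariant, and the resolvent extends to a bounded operator on $L^2(\mu)$.

Now let $g\in L^2(\pi)$ be centred and $\alpha=N_0/n$. By definition $J_n^{1/2}$ is a seminorm. Expanding the square and using stationarity gives \eqref{eq:J}, that is,
\begin{equation}\label{eq:Ju}
J_n(g)=2N_0\langle g,u\rangle=2n\,\pi(g\,P_ng).
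\end{equation}
This proves (i) and the first inequality in (ii). For the second, \eqref{eq:en} and density give $\|P_ng\|^2\le\alpha^2\|u\|^2\le\alpha\langle g,u\rangle=J_n(g)/(2n)$.

For (iii), let $S(t)$ be the $L^2$ norm of $\int_0^tg(X_a)da$ and take $t=1/\alpha$. Stationarity gives $S(t)\le S(t+T)+S(T)$, and $\E S(t+T)^2\le e\,\E S(T)^2$. Hence $S(t)^2\le(1+\sqrt e)^2\,\E S(T)^2\le8t^2J_n(g)/n$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower} (Varentropy Barrier)}

\begin{proof}
By approximation we may assume that $g$ is bounded and centred, and that $F$ is bounded and $C^1$. Let $u$ be the resolvent of $g$ and set
\begin{equation*}
c=\frac{\alpha}{\sqrt I},\qquad H=U-\log_+(s/c),\qquad f=F(H)-\pi(F(H)).
\end{equation*}

{\bf Step 1: $H$ is close to $U$.} Let $\xi=s/(4N_0|x|)$. By \eqref{eq:hardy}, $\pi(\xi)\le1$, and $(\log_+\xi)^2\le\xi$. Since $s/c=\xi\cdot4n\sqrt I|x|$, we get $\|H-U\|\le\Delta_n-1$. As $F$ is $1$-Lipschitz,
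\begin{equation}\label{eq:step1}
\|f\|+1\le\sd(F(U))+\Delta_n,\qquad|\langle g,f\rangle|\ge|\Cov_\pi(g,F(U))|-\Delta_n\sd(g).
\end{equation}

{\bf Step 2: $f$ moves slowly.} Almost everywhere, $s\nabla H=A$ on $\{s>c\}$ and $s\nabla H=s\nabla U$ on $\{s\le c\}$. Therefore \eqref{eq:test} applies to $f$, and we split its last term over these two sets. On $\{s>c\}$ we use \eqref{eq:balance} and the bound $|\cQ u|^2\le\Lambda\,\Gamma(u)$:
\begin{equation*}
\big|\mu\big(1_{\{s>c\}}F'(H)\,(v\cdot A)\,u\big)\big|=\big|\mu\big(1_{\{s>c\}}F'(H)\,\cQ u\big)\big|\le\big(N_0\,\mu(\Gamma(u))\big)^{1/2}.
\end{equation*}
By \eqref{eq:vel}, the contribution of $\{s\le c\}$ is at most $c\sqrt I\,\|u\|=\alpha\|u\|$. The Cauchy--Schwarz inequality and \eqref{eq:en} now give
\begin{align*}
|\langle g,f\rangle|&\le\alpha\|u\|(\|f\|+1)+\big(N_0\,\mu(\Gamma(u))\big)^{1/2}\\
&\le\langle g,u\rangle^{1/2}\big(\alpha(\|f\|+1)^2+2N_0\big)^{1/2}.
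\end{align*}
By \eqref{eq:Ju} and $\alpha=N_0/n$, this reads
\begin{equation*}
J_n(g)\ge\frac{\langle g,f\rangle^2}{1+(\|f\|+1)^2/(2n)}.
\end{equation*}
Inserting \eqref{eq:step1} proves \eqref{eq:lower}. Taking $g=U$ and $F$ the identity gives \eqref{eq:lower2}.
\end{proof}

\section{Proofs of Proposition \ref{prop:var} and Theorem \ref{thm:upper} (General Upper Bound)}

\begin{proof}[Proof of Proposition \ref{prop:var}]
Let $u$ be the resolvent of a bounded function $\tilde g(x)$, and expand
\begin{equation*}
u(x,\theta)=\sum_{S\subset\{1,\dots,d\}}u_S(x)\prod_{i\in S}\theta_i.
\end{equation*}
We have $\lambda_i(x,\theta)=(w_i+\theta_iA_i)/2$, and $(u(x,F_i\theta)-u(x,\theta))^2$ does not depend on $\theta_i$. So \eqref{eq:en} becomes
\begin{equation}\label{eq:walsh}
\langle\tilde g,u\rangle=\sum_S\pi\Big(\Big(\alpha+\sum_{i\in S}w_i\Big)u_S^2\Big).
\end{equation}

(i) We may assume that the denominator is finite, in which case $\pi(s|\nabla f|)<\infty$ because $\pi(w_i)<\infty$. Then \eqref{eq:test} reads
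\begin{equation*}
\pi(\tilde gf)=\alpha\,\pi(u_\emptyset f)+\sum_i\pi(s\,u_{\{i\}}\partial_if).
\end{equation*}
Apply the Cauchy--Schwarz inequality with \eqref{eq:walsh}, and let $\tilde g\to g-\pi(g)$ in $L^2(\pi)$.

(ii) Let $\phi$ be smooth with compact support and $h=\theta\cdot\phi$. The substitution $\theta\mapsto F_i\theta$ gives
\begin{equation*}
\langle h,\cQ u\rangle=\Big\langle u,\ -(\theta\cdot A)h+\sum_i(A_i-w_i\theta_i)\phi_i\Big\rangle.
\end{equation*}
We test \eqref{eq:res} against $h$, using \eqref{eq:ibp} and $\langle\tilde g,h\rangle=0$, and obtain
\begin{equation*}
\Big\langle u,\ s\,\theta\cdot\nabla h-A\cdot\phi+\sum_i(\alpha+w_i)\theta_i\phi_i\Big\rangle=0.
\end{equation*}
Now $\theta\cdot\nabla h=\dv\phi+\sum_{i<j}\theta_i\theta_j(\partial_i\phi_j+\partial_j\phi_i)$ and $g_\phi=A\cdot\phi-s\dv\phi$. Therefore
\begin{equation*}
\langle u,g_\phi\rangle=\sum_i\pi\big((\alpha+w_i)u_{\{i\}}\phi_i\big)+\sum_{i<j}\pi\big(s\,u_{\{i,j\}}(\partial_i\phi_j+\partial_j\phi_i)\big),
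\end{equation*}
and \eqref{eq:walsh} gives $\langle u,g_\phi\rangle^2\le\langle\tilde g,u\rangle\,\cE(\phi)$. By mollification this holds for compactly supported $\phi\in H^1$. Since $u$ is bounded, $\langle u,g\rangle^2\le\langle\tilde g,u\rangle\liminf_k\cE(\phi^k)$. Each $g_{\phi^k}$ is centred, hence so is $g$. Let $\tilde g\to g$ in $L^2(\pi)$ and use \eqref{eq:Ju}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Note that $\ell^{-2}e^{-W}=\sigma\pi$ and that
\begin{equation}\label{eq:w}
2\delta\,\frac s\ell\le w_i\le s|\partial_iW|+3\,\frac s\ell.
\end{equation}
For $h\in C_c^\infty$, integration by parts gives
\begin{equation*}
\int(\partial_iW)^2h^2e^{-W}=\int\big(h^2\,\partial_i^2W+2h\,\partial_ih\,\partial_iW\big)e^{-W}.
\end{equation*}
Absorbing the last term, we get
\begin{equation}\label{eq:oneD}
\int(\partial_iW)^2h^2e^{-W}\le\int\Big(\frac{2L}{\ell^2}h^2+4(\partial_ih)^2\Big)e^{-W}.
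\end{equation}

{\bf Step 1: the event rate.} Take $h=\chi_R$ in \eqref{eq:oneD}. Since $\ell$ grows at most linearly and $\pi(\sigma)<\infty$, the gradient term vanishes as $R\to\infty$. So $\int(\partial_iW)^2e^{-W}\le2L\pi(\sigma)$, and by Cauchy--Schwarz $\pi(s|\partial_iW|)\le\sqrt{2L}\,\pi(\sigma)$. With \eqref{eq:w} this gives $N_0\le3\sqrt L\,d\,\pi(\sigma)$.

If $\alpha>\sigma_*$ then $n<N_0/\sigma_*$, and the theorem follows from $J_n(g)\le2n\Var_\pi(g)$. From now on $\alpha\le\sigma_*$.

{\bf Step 2: gradient fields.} Let $\cG f=-\ell^2e^W\dv(e^{-W}\nabla f)$. For $f\in C_c^\infty$ and $\phi=\ell\nabla f$ we have $g_\phi=\sigma\cG f$. Put
\begin{equation*}
a_1=\int|\nabla f|^2e^{-W},\qquad a_2=\pi\big(\sigma(\cG f)^2\big),\qquad a_3=\sum_{i,j}\int(\partial_i\phi_j)^2e^{-W}.
\end{equation*}
Two integrations by parts give Bochner's identity
\begin{equation*}
\sum_{i,j}\int\partial_i\phi_j\,\partial_j\phi_i\,e^{-W}=\int\Big((\dv\phi-\nabla W\cdot\phi)^2-\phi\cdot\nabla^2W\phi\Big)e^{-W}.
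\end{equation*}
Here $\dv\phi-\nabla W\cdot\phi=-\cG f/\ell+\nabla\ell\cdot\nabla f$, so the right-hand side is at most $2a_2+(2+L)a_1$. Also
\begin{equation*}
\sum_{i,j}\big((\partial_i\phi_j)^2-\partial_i\phi_j\,\partial_j\phi_i\big)=|\nabla\ell|^2|\nabla f|^2-(\nabla\ell\cdot\nabla f)^2\le|\nabla f|^2.
\end{equation*}
Hence $a_3\le2a_2+4La_1$. Taking $h=\phi_i$ in \eqref{eq:oneD} then gives
\begin{equation*}
\sum_i\int(\partial_iW)^2\phi_i^2e^{-W}\le2La_1+4a_3\le18L(a_1+a_2).
\end{equation*}
By \eqref{eq:w} and $\alpha\le\sigma$, the first sum in \eqref{eq:energy} is at most $4a_1+(18La_1(a_1+a_2))^{1/2}$. The second is at most $a_3/(2\delta)$. Altogether,
\begin{equation}\label{eq:Ebound}
\cE(\phi)\le\frac{11L}{\delta}(a_1+a_2).
\end{equation}

{\bf Step 3: general $g$.} Let $g$ be centred with $\|g\|_{-1}<\infty$. The operator $-\cG$ is the weighted Laplacian of the complete metric $\ell^{-2}|dx|^2$ with measure $\sigma\pi$. It is therefore essentially self-adjoint on $C_c^\infty$ in $L^2(\sigma\pi)$ \cite[Section 3.2]{BGL}. Denote by $(\cdot,\cdot)$ the inner product of this space, and let $f_\epsilon=(\epsilon+\cG)^{-1}(g/\sigma)$. Then
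\begin{equation*}
\epsilon(f_\epsilon,f_\epsilon)+(\cG f_\epsilon,f_\epsilon)=\pi(gf_\epsilon)\le\|g\|_{-1}(\cG f_\epsilon,f_\epsilon)^{1/2}.
\end{equation*}
So $(\cG f_\epsilon,f_\epsilon)\le\|g\|_{-1}^2$, and $\cG f_\epsilon=g/\sigma-\epsilon f_\epsilon\to g/\sigma$ as $\epsilon\to0$. Approximating in the graph norm, we find $f^k\in C_c^\infty$ with $\cG f^k\to g/\sigma$ in $L^2(\sigma\pi)$ and $\limsup_k a_1\le\|g\|_{-1}^2$. Along this sequence $a_2\to\pi(g^2/\sigma)\le\Var_\pi(g)/\sigma_*$. Since $\sigma\pi$ is a finite measure, $\sigma\cG f^k\to g$ in $L^1(\pi)$. The result follows from \eqref{eq:Ebound} and Proposition \ref{prop:var}(ii).
\end{proof}

\section{Proofs of Theorem \ref{thm:convex} (Convex Measures) and Corollary \ref{cor:student}}

We use four known results.
\begin{itemize}
\item Marginals of log-concave functions are log-concave \cite{Pr}.
\item If $e^{-H}$ is a probability density on $\R^d$ with $H$ convex, then $\Var(H)\le d$ under this density \cite{FMW}.
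\item If the eigenvalues of $\nabla^2H$ are at least $\rho>0$, then $\Var(f)\le\rho^{-1}\E|\nabla f|^2$ under the same density \cite[Section 4.8]{BGL}.
\item Muckenhoupt's criterion \cite[Section 4.5]{BGL}: we have $\int_0^\infty(f-f(0))^2e^{-\Phi}\le4B\int_0^\infty f'^2e^{-\Phi}$, where $B=\sup_{a>0}\int_a^\infty e^{-\Phi}\int_0^ae^{\Phi}$.
\end{itemize}

\begin{lemma}\label{lem:poincare}
Under Assumption \ref{ass:convex}, with $\ell=V/\sqrt{(d+\nu)M}$, every $f\in C_c^\infty$ satisfies
\begin{equation*}
\Var_\pi(f)\le3\kappa\big(1+128\,d\,(\nu^{-1}+\nu^{-2})\big)\,\pi(\ell^2|\nabla f|^2).
\end{equation*}
\end{lemma}

\begin{proof}
Let $(Y,X)$ have density proportional to $y^{d+\nu-1}\exp\{-y^2V(x)^2/2\}$ on $(0,\infty)\times\R^d$. Then $X\sim\pi$. Given $X$, the variable $Y^2$ is Gamma with shape $(d+\nu)/2$ and rate $V(X)^2/2$, so that
\begin{equation}\label{eq:gamma}
\E[Y^{-2}\mid X]=\frac{V(X)^2}{d+\nu-2}\le3M\ell(X)^2.
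\end{equation}

{\bf Step 1: the law of $\log Y$.} After a rescaling of $x$, the density of $Y$ is proportional to $y^{\nu-1}e^{-h(y)}$, where
\begin{equation*}
e^{-h(y)}=\int\exp\{-(yV(x/y))^2/2\}\,dx.
\end{equation*}
The function $yV(x/y)$ is non-negative and jointly convex, so its square is convex and $h$ is convex. The density $e^{-\Phi}$ of $\eta=\log Y$ satisfies $\Phi'(\eta)=-\nu+e^\eta h'(e^\eta)$. By integrability $\Phi'$ vanishes at some $\eta_0$. Since $h'$ is non-decreasing,
\begin{equation*}
\sgn(\eta-\eta_0)\,\Phi'(\eta)\ge\nu|e^{\eta-\eta_0}-1|\ge\beta(|\eta-\eta_0|),\qquad\beta(a)=\nu(1-e^{-a}).
\end{equation*}
We apply Muckenhoupt's criterion on each side of $\eta_0$, writing $\Phi(a)$ for the value at distance $a$. As $\beta$ is increasing and concave,
\begin{equation*}
\int_a^\infty e^{-\Phi}\le\frac{e^{-\Phi(a)}}{\beta(a)},\qquad\int_0^ae^{\Phi}\le e^{\Phi(a)}\int_0^ae^{-t\beta(a)/2}dt\le e^{\Phi(a)}\min\Big\{a,\frac2{\beta(a)}\Big\}.
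\end{equation*}
Since $\beta(a)\ge\nu\min\{a,1\}/2$, we get $B\le\max\{2/\nu,8/\nu^2\}$. So $\eta$ satisfies a Poincar\'e inequality with constant $C_\nu=32(\nu^{-1}+\nu^{-2})$.

{\bf Step 2: conditioning.} Given $Y=y$, the potential of $X$ is $y^2V^2/2$, whose Hessian is at least $my^2$. Let $\bar f(\eta)=\E[f(X)\mid\eta]$. Then $\bar f'=-\Cov(f,Y^2V^2\mid\eta)$, and the varentropy bound gives $\bar f'^2\le4d\Var(f\mid\eta)$. Hence
\begin{align*}
\Var_\pi(f)&=\E\Var(f\mid\eta)+\Var(\bar f)\le(1+4dC_\nu)\,\E\Var(f\mid\eta)\\
&\le\frac{1+4dC_\nu}{m}\,\E\big[Y^{-2}|\nabla f(X)|^2\big],
\end{align*}
and \eqref{eq:gamma} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Take $\ell=s$, so that $\sigma=1$. In the identity $\nabla^2(V^2/2)=V\nabla^2V+\nabla V\nabla V^T$ both terms are positive semi-definite, so each has norm at most $M$. It follows that $|\nabla\ell|\le1$ and $\|\nabla^2\log V\|\le M/V^2$. Since $W=(d+\nu-2)\log V+\text{const}$, we get $\|\nabla^2W\|\le\ell^{-2}$. Also $V\to\infty$ at infinity, so $r\to0$. Thus Assumption \ref{ass:scale} holds with $L=1$. Lemma \ref{lem:poincare} bounds $\|g\|_{-1}^2/\Var_\pi(g)$, and Theorem \ref{thm:upper} with $\delta=1$ gives the result.
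\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:student}]
The variable $\nu/(\nu+|X|^2)$ has the Beta$(\nu/2,d/2)$ distribution. The formula for the variance of its logarithm gives
\begin{equation*}
\cV=\frac{(d+\nu)^2}{4}\int_{\nu/2}^{(d+\nu)/2}\sum_{k\ge0}\frac2{(t+k)^3}\,dt.
\end{equation*}
The sum lies between $t^{-2}+t^{-3}$ and $t^{-2}+2t^{-3}$. Integrating shows that $\cV$ is within a factor two of $d+d^2/\nu+d^2/\nu^2$. The upper bound on $\cC_n$ is now Theorem \ref{thm:convex} with $\kappa=1$.

For the lower bound, write $X=Y^{-1/2}N$, with $N$ standard Gaussian and $Y$ an independent Gamma variable with shape and rate $\nu/2$. Then $\nabla U(X)=\E[YX\mid X]$, so $I\le d$. Moreover $\E[(\log Y)^2]\le C(1+\nu^{-2})$. Hence $\Delta_n\le\log n+C(\log d+\nu^{-1})$ for $n\ge1$. Since $\sqrt\cV\ge(\sqrt d+d/\nu)/2$, we have $\Delta_n\le\sqrt\cV/2$ when $d\ge d_0$ and $\log n\le\sqrt\cV/4$. Taking $g=F(U)=U$ in \eqref{eq:lower},
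\begin{equation*}
\cC_n\ge\frac{\cV/4}{1+9\cV/(8n)}\ge\frac19\min\{n,\cV\}.\qedhere
\end{equation*}
\end{proof}

\section{Proofs of the results in Section \ref{sec:choice}}

Throughout this appendix $d$ is large, and constants may depend on $b$ and $\psi$ but not on $d$. Put
\begin{equation*}
\omega=\sqrt d\,\frac{x}{|x|},\qquad\vartheta(z)=\frac{|x|^2}{b+|x|^2}=1-\frac bde^{-2z},
\end{equation*}
so that $x=\ell\sqrt\vartheta\,\omega$. Under $\pi$ the variables $z$ and $\omega$ are independent. The vector $\omega$ is uniform on the sphere of radius $\sqrt d$, and $z$ has density $p_d\propto e^{-\psi}\vartheta^{d/2-1}$ on $\{\vartheta>0\}$. Let $\mathsf P_d$ be its distribution function.

\begin{lemma}\label{lem:pd}
\begin{enumerate}[(i)]
\item $p_d\to p$ and $p_d'\to p'$ locally uniformly, and $\sup_zp_d/p\to1$.
\item $\min\{\mathsf P_d,1-\mathsf P_d\}\le C\vartheta p_d$ on $\{\vartheta>0\}$. The same bound holds for $p$, with $1$ in place of $\vartheta$.
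\item $\tau$, $\tau'$ and $\tau''$ are $O(1+|z|)$. In particular, $\sigma_\delta$ is a profile.
\item If $G\in L^2(p)$ is centred and $K(z)=\int_z^\infty Gp$, then $\int K^2/(\tau p)\le\int G^2p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $y=be^{-2z}$, the ratio $p_d/p$ is a constant multiple of $e^{y/2}(1-y/d)_+^{d/2-1}$. This expression tends to one locally uniformly, and its derivative tends to zero. Its logarithm is at most $y/d-(d-2)y^2/(4d^2)\le1/(d-2)$. By dominated convergence the constant tends to one.

(ii) We have $(\log p_d)'=-\psi'+(1-2/d)be^{-2z}/\vartheta$. There are $z_0<z_1$ and $c>0$, independent of $d$, such that this is at least $1/\vartheta$ for $z\le z_0$ and at most $-c$ for $z\ge z_1$. As $\vartheta$ is increasing, $\mathsf P_d\le\vartheta p_d$ on the first range. On the second, $1-\mathsf P_d\le p_d/c$ and $\vartheta\ge1/2$. On $[z_0,z_1]$ we use (i). The argument for $p$ is the same.

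(iii) Let $\Phi=-\log p$. As $z\to+\infty$, $\Phi'$ is bounded below by a positive constant, so $\tau=O(z)$. There $\Phi'$ and $\Phi''$ are bounded, and $\tau'=\tau\Phi'-(z-\bar z)$ gives the other two bounds. For $z\to-\infty$ we write
\begin{equation*}
\tau(z)=\int_0^\infty(\bar z-z+y)\,e^{\psi(z)-\psi(z-y)-\xi}\,dy,\qquad\xi=\tfrac b2e^{-2z}(e^{2y}-1)\ge be^{-2z}y.
\end{equation*}
Since $\partial_z\xi=-2\xi$, the integrand and its first two $z$-derivatives are bounded by $C(1+|z|+y)(1+\xi)^2e^{Cy-\xi}$. The integral of this bound is $O(|z|)$.

(iv) This is the dual form of the classical inequality $\Var_p(F)\le\int\tau F'^2p$; see \cite{Sa}. For completeness, Cauchy--Schwarz gives
\begin{equation*}
\Var_p(F)\le\iint_{y<y'}(y'-y)\Big(\int_y^{y'}F'^2\Big)p(y)p(y')\,dy\,dy'=\int\tau F'^2p.
\end{equation*}
So $\int KF'=\int GFp\le(\int G^2p)^{1/2}(\int\tau F'^2p)^{1/2}$. Take the supremum over $F'\in C_c^\infty$.
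\end{proof}

For SUZZ with profile $\sigma$, we have $\nabla z=\sqrt\vartheta\,\omega/(d\ell)$ and $U-\log s=(d-1)z+\psi-\log\sigma+\text{const}$. So $r$ vanishes at infinity and
\begin{equation}\label{eq:A}
A_i=\sigma\beta\,\omega_i,\qquad\beta(z)=\sqrt\vartheta\,\big(1+O(1/d)\big)\quad\text{uniformly in }z.
\end{equation}
If $\gamma_i=\delta\sigma$ with $\delta\ge0$, then $w_i=\sigma(\beta|\omega_i|+2\delta)$, and by Lemma \ref{lem:pd}(i)
\begin{equation}\label{eq:N0}
2N_0/d\to(c_1+2\delta)\,\bar\sigma.
\end{equation}
If $\bar f(z)$ denotes the spherical mean of $f$, then
\begin{equation}\label{eq:fbar}
\bar f'(z)=\ell\,\vartheta^{-1/2}\,\E_\pi[\omega\cdot\nabla f\mid z].
\end{equation}

\begin{lemma}\label{lem:radial}
Fix a profile $\sigma$, a number $\delta\ge0$ and a compact interval. There is a sequence $\epsilon_d\to0$ such that SUZZ with $\gamma_i=\delta\sigma$ satisfies
\begin{equation*}
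d^{-2}J_n\big(-k'(z)/p_d(z)\big)\le(c_1+2\delta)(c_3+2\delta)\,\bar\sigma\int\frac{k^2}{\sigma p}+\epsilon_d\int(k^2+k'^2)
\end{equation*}
for all $n\ge d^{3/2}$ and all $k\in H^1(\R)$ supported in the interval.
\end{lemma}

\begin{proof}
Let $h=k/(\sigma\sqrt\vartheta\,p_d)$ and $\phi=h(z)\,\omega$. By \eqref{eq:fbar}, $\pi(s\phi\cdot\nabla f)=\int k\bar f'\,dz$ for $f\in C_c^\infty$, which means that $g_\phi=-k'/p_d$. Since $\alpha=O(d^{-1/2})$, the first sum in \eqref{eq:energy} is
\begin{equation*}
d\int\big(\alpha\,\E\omega_1^2+\sigma\beta\,\E|\omega_1|^3+2\delta\sigma\big)h^2p_d=d\,(c_3+2\delta+o(1))\int\frac{k^2}{\sigma p}.
\end{equation*}
For $i\ne j$, direct differentiation gives $s\,\partial_i\phi_j=\sigma\omega_i\omega_j(\vartheta h'-h)/(d\sqrt\vartheta)$. Using $w_i+w_j\ge\sigma\beta|\omega_i|$ and $\sum_{i,j}|\omega_i|\omega_j^2\le d^2$, the second sum in \eqref{eq:energy} is at most
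\begin{equation*}
4\int\frac{\sigma(\vartheta h'-h)^2}{\vartheta\beta}\,p_d=O(1)\int(k^2+k'^2).
\end{equation*}
We conclude by Proposition \ref{prop:var}(ii) and \eqref{eq:N0}.
\end{proof}

Below, $\chi(z)$ is the $1$-Lipschitz function equal to one on $[-R,R]$ and to zero outside $[-R-1,R+1]$.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
(i) Let $n=Bd^2$ and $g_1=-(\chi K)'/p_d$. Lemma \ref{lem:radial} with $\delta=0$ gives $\limsup_dd^{-2}J_n(g_1)\le J[\sigma]$. By Proposition \ref{prop:basic}(i) and Lemma \ref{lem:pd}(i),
\begin{equation*}
\limsup_{d\to\infty}d^{-2}J_n(g-g_1)\le2B\int\Big((1-\chi)G+\frac{\chi'K}p\Big)^2p.
\end{equation*}
For $|z|\ge R$, Cauchy--Schwarz and Lemma \ref{lem:pd}(ii) give $K(z)^2\le Cp(z)\int_{|y|\ge R}G^2p$ once $R$ is large. So the last integral tends to zero as $R\to\infty$. The claim follows because $J_n^{1/2}$ is a seminorm.

(ii) Let $F$ be smooth with $F'\in C_c^\infty$. We apply Proposition \ref{prop:var}(i) to
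\begin{equation*}
f=F(\hat z),\qquad\hat z=\frac13\log\frac{\sum_i|x_i|^3}{c_3d}=z+\frac12\log\vartheta+\frac13\log\frac{\sum_i|\omega_i|^3}{c_3d}.
\end{equation*}
This function is bounded, locally Lipschitz and constant near the origin. We have $d^{-1}\sum_i|\omega_i|^3\to c_3$ in probability, and so $\hat z-z\to0$ in probability. Hence $\Cov_\pi(g,f)\to\int GFp=\int KF'$. For any refresh rates $w_i\ge|A_i|$, and \eqref{eq:A} gives
\begin{equation*}
\sum_i\frac{s^2(\partial_if)^2}{w_i}\le\frac{\sigma(z)F'(\hat z)^2}{\beta\vartheta\sum_i|\omega_i|^3}.
\end{equation*}
Where $F'(\hat z)\ne0$ we have $|x|\ge cd^{1/3}$, so $\beta\vartheta\to1$ uniformly on this set. Also $\sum_i|\omega_i|^3\ge d$. By dominated convergence, $d$ times the expectation of the right-hand side tends to $c_3^{-1}\int\sigma F'^2p$. Refreshment only increases $N_0$, so \eqref{eq:N0} gives $\liminf2N_0/d\ge c_1\bar\sigma$. Therefore
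\begin{equation*}
\liminf_{d\to\infty}\inf_{n\ge Bd^2}d^{-2}J_n(g)\ge\frac{\big(\int KF'\big)^2}{\|F\|_\infty^2/(2B)+(\czz\bar\sigma)^{-1}\int\sigma F'^2p}.
\end{equation*}
Let $B\to\infty$ and take the supremum over $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
{\bf The bounds for all samplers.} We have $|\nabla U|\le C\sqrt d\,e^{-z}$ and $|x|\le\sqrt d\,e^z$. By Lemma \ref{lem:pd}(i), $I=O(d)$ and $\Delta_n=O(\log(nd))$, which is $o(d)$ for moderate budgets. Since $\Var_\pi(U)/d^2\to\int\tau p>0$, the lower bound in (ii) is \eqref{eq:lower2}.

For (i), write $U=dz+\psi(z)+u_0$ and let $F_0'=\sgn K$. Apply \eqref{eq:lower} with $F(u)=dF_0((u-u_0)/d)$. Then $|F(U)/d-F_0(z)|\le|\psi(z)|/d$. So $\sd(F(U))=O(d)$ and $d^{-1}\Cov_\pi(g,F(U))\to\int KF_0'=\int|K|$, which gives the lower bound in (i).

{\bf The infimum in (i).} Cauchy--Schwarz gives $J[\sigma]\ge\czz(\int|K|)^2$. Conversely, let $\sigma=\sigma_0+\epsilon(1+z^2)$, where $\sigma_0\in C_c^\infty$ is non-negative, $\sigma_0\ge|K|/p$ on $[-R,R]$ and $\int\sigma_0p\le\int|K|+\epsilon$. By Lemma \ref{lem:pd}(ii), $K^2/p$ is bounded. So $\bar\sigma\le\int|K|+C\epsilon$ and $\int K^2/(\sigma p)\le\int|K|+C/(\epsilon R)$. Let $R\to\infty$ and then $\epsilon\to0$.

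{\bf Part (iii).} Apply Theorem \ref{thm:limit}(ii) to $G=z-\bar z$, for which $K=\tau p$. Both $\Var_\pi(g)$ and $\Var_\pi(U)/d^2$ tend to $\int\tau p$. The last claim is the equality case of Cauchy--Schwarz.

{\bf The upper bound in (ii).} Fix $\delta\in(0,1]$ and write $\sigma=\sigma_\delta$. For $n<d^{3/2}$ we have $\cC_n\le2n=o(d^2)$, so let $n\ge d^{3/2}$. Let $g\in L^2(\pi)$ be centred with variance one. All estimates below are uniform in $g$ and $n$. Define
\begin{equation*}
\bar g(z)=\E_\pi[g\mid z],\qquad k(z)=\int_z^\infty\bar g\,p_d,\qquad g_1=-\frac{(\chi k)'}{p_d},\qquad g_2=g-g_1.
\end{equation*}
By Cauchy--Schwarz and Lemma \ref{lem:pd}(ii),
\begin{equation}\label{eq:kbound}
k^2\le C\vartheta p_d.
\end{equation}
In particular $g_1=\chi\bar g-\chi'k/p_d$ and $g_2$ are bounded in $L^2(\pi)$, and $\chi k$ is bounded in $H^1(\R)$.

We first treat $g_1$. Lemma \ref{lem:pd}(iv), applied to $G=\bar g\,p_d/p$, and Lemma \ref{lem:pd}(i) give
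\begin{equation*}
\int\frac{(\chi k)^2}{\sigma p}\le\int\frac{k^2}{\tau p}\le\int\bar g^2\,\frac{p_d^2}{p}\le1+o(1).
\end{equation*}
By Lemma \ref{lem:radial},
\begin{equation}\label{eq:g1}
d^{-2}J_n(g_1)\le(c_1+2\delta)(c_3+2\delta)\,\bar\sigma+o(1).
\end{equation}

We turn to $g_2$, which is centred. For $f\in C_c^\infty$,
\begin{equation*}
\pi(g_2f)=\pi\big((g-\bar g)(f-\bar f)\big)+\int(1-\chi)\,k\,\bar f'\,dz.
\end{equation*}
The sphere of radius $|x|$ has Poincar\'e constant $|x|^2/(d-1)\le2\ell^2\le2\ell s/\delta$. So the first term is at most $(2/\delta)^{1/2}\pi(\ell s|\nabla f|^2)^{1/2}$. By \eqref{eq:fbar}, $\int\sigma\vartheta\bar f'^2p_d\le d\,\pi(\ell s|\nabla f|^2)$, and by \eqref{eq:kbound},
\begin{equation*}
\int\frac{(1-\chi)^2k^2}{\sigma\vartheta p_d}\le C\int_{|z|>R}\frac{dz}{\delta(1+z^2)}\le\frac{2C}{\delta R}.
\end{equation*}
Hence $\|g_2\|_{-1}^2\le C\delta^{-1}(1+d/R)$.

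Assumption \ref{ass:scale} holds with $L=2$ and $\sigma_*\ge\delta$. Indeed, $|\nabla\ell|\le1$ and $W=(d-2)z+\psi-\log\sigma+\text{const}$, while $\|\nabla^2z\|$ and $|\nabla z|^2$ are at most $1/(d\ell^2)$. Theorem \ref{thm:upper} and \eqref{eq:N0} then give
\begin{equation}\label{eq:g2}
d^{-2}J_n(g_2)\le C_\delta/R+o(1).
\end{equation}
We combine \eqref{eq:g1} and \eqref{eq:g2} by the triangle inequality for $J_n^{1/2}$, and let $d\to\infty$ and then $R\to\infty$. This gives
\begin{equation*}
\limsup_{d\to\infty}\ \sup_{n>0}\ d^{-2}\cC_n\le(c_1+2\delta)(c_3+2\delta)\int\sigma_\delta\,p.
\end{equation*}
As $\delta\to0$ the right-hand side tends to $\czz\int\tau p=\czz\lim_d\Var_\pi(U)/d^2$, which completes the proof.
\end{proof}

\end{document}
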